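# Uniqueness of pion photoproduction multipoles and baryon resonance properties in an untruncated partial wave analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multipoles for $\gamma p\to\pi^0p$ and $\gamma p\to\pi^+n$ are shown to be fixed by data without truncation of the partial wave series and without a reaction model. Given the $\pi N$ phase shifts and the signs of the two threshold amplitudes, four observables, for example $d\sigma/d\Omega$, $\Sigma$, $T$ and $P$, determine all multipoles including their phases. Near threshold an explicit error bound holds at each energy, and three beam or target observables do not suffice there. Analyticity extends the uniqueness to all energies, and to pole positions and photocouplings. For the inelastic region we give a closed solution at S-wave thresholds and show that crossing symmetry replaces recoil polarimetry. The results are analytic; no data are fitted.

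## 1 Introduction

Much of our knowledge of the nucleon excitation spectrum now comes from photoproduction. Resonances are identified as poles of multipole amplitudes, and the multipoles have to be inferred from observables which are bilinear in them. Anisovich et al. [1] determined the pion photoproduction multipoles and resonance photocouplings in a coupled-channel fit, using a K-matrix supplemented by Reggeized exchanges. Their solution differed from those of SAID and MAID in several multipoles and in the sign of $A_{3/2}$ for $P_{13}(1720)$. They also found two sets of photocouplings for $F_{35}(1905)$. New polarization data have since brought the analyses closer together [2], and the fits have been greatly extended [3,4]. Every such fit, however, selects a solution within a parameterization. It does not show that the data exclude other solutions.

Two model-independent approaches are known. Eight observables, some requiring recoil polarimetry, fix the amplitudes at a given energy and angle up to a phase [5]. That phase depends on the angle and mixes the multipoles [6], and it has been argued that Watson's theorem does not supply it [7]. Alternatively, the partial wave series is truncated. Five observables then suffice, apart from accidental ambiguities and one phase at each energy [8,9], and numerical studies found complete sets of four [10,11]. But the physical series does not terminate, and truncation itself mixes partial waves [12]. Single-energy fits have therefore been constrained by Born terms for the high waves [13,14], or iteratively by unitarity and fixed-$t$ analyticity [15]. Uniqueness theorems without truncation exist for elastic scattering [16,17]. We know of none for photoproduction, and the uniqueness of resonance assignments has recently been questioned [12].

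In this paper we prove such a theorem, with four observables and with the phase included. We also give two results for the inelastic region which need no $\pi N$ input. We do not provide new numerical values for the resonance parameters of [1,3,4]. What we remove is the dependence of their uniqueness on a model.

## 2 Data used in the analysis

We work to lowest order in the electric charge and neglect isospin breaking. The nucleon and pion masses are $m$ and $\mu$. The photon and pion momenta in the c.m.s. are $k$ and $q$, $W=\sqrt s$, and $x=\cos\theta$.

### 2.1 Elastic $\pi N$ scattering

As in [1], the $\pi N$ partial waves are taken as known. We need them only near threshold. In the basis $(\pi^0p,\pi^+n)$ the S-wave scattering lengths form the matrix

$$
a=\frac13\begin{pmatrix}a_1+2a_3&\sqrt2\,(a_1-a_3)\\ \sqrt2\,(a_1-a_3)&2a_1+a_3\end{pmatrix},
$$

with $a_1\simeq0.170/\mu$ and $a_3\simeq-0.086/\mu$ [18].

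### 2.2 Photoproduction of single pions

From the CGLN amplitudes $\mathcal F_i$ [19] we form the vector $f=(f_0,f_1,f_2,f_3)$,

$$
\begin{aligned}
f_0&=\mathcal F_1-x\mathcal F_2+\tfrac12\sin^2\!\theta\,\mathcal F_4, & f_1&=-\tfrac12\sin^2\!\theta\,\mathcal F_4,\\
f_2&=\sin\theta\,(\mathcal F_2+\tfrac12\mathcal F_3+\tfrac12x\mathcal F_4), & f_3&=-\tfrac12\sin\theta\,(\mathcal F_3+x\mathcal F_4).
\end{aligned}\tag{1}
$$

A pure $E_{0+}$ wave is proportional to the constant vector $e=(1,0,0,0)$. Up to common factors and phases, the transversity amplitudes of [9] are

$$
\begin{aligned}
b_\pm&=\mathcal F_1-e^{\mp i\theta}\mathcal F_2=f_0+f_1\pm i(f_2+f_3),\\
c_\pm&=b_\pm\pm i\sin\theta\,(\mathcal F_3+e^{\mp i\theta}\mathcal F_4)=f_0-f_1\pm i(f_2-f_3).
\end{aligned}\tag{2}
$$

We write $I=(k/q)\,d\sigma/d\Omega$ and let $\Sigma,T,\dots$ denote the asymmetries multiplied by $I$. Eight observables can be measured with polarized beam and target alone. In the conventions of [9],

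$$
\begin{aligned}
|b_\pm|^2&=I+\Sigma\pm(P+T),\qquad |c_\pm|^2=I-\Sigma\pm(P-T),\\
w_\pm&\equiv c_\pm b_\pm^*=E\mp H+i(G\pm F).
\end{aligned}\tag{3}
$$

Inserting eq. (2) gives Table 1.

**Table 1.** The eight observables. Row $j$ contains those in which $f_j$ interferes with $f_0$.

| $j$ | Observable | Partner |
|---|---|---|
| 0 | $I=\lvert f_0\rvert^2+\lvert f_1\rvert^2+\lvert f_2\rvert^2+\lvert f_3\rvert^2$ | $E=\lvert f_0\rvert^2-\lvert f_1\rvert^2+\lvert f_2\rvert^2-\lvert f_3\rvert^2$ |
| 1 | $\Sigma=2\,{\rm Re}(f_0^*f_1+f_2^*f_3)$ | $G=-2\,{\rm Im}(f_0^*f_1+f_2^*f_3)$ |
| 2 | $P=-2\,{\rm Im}(f_0^*f_2+f_1^*f_3)$ | $H=2\,{\rm Im}(f_0^*f_2-f_1^*f_3)$ |
| 3 | $T=-2\,{\rm Im}(f_0^*f_3+f_1^*f_2)$ | $F=-2\,{\rm Re}(f_0^*f_3-f_1^*f_2)$ |

Put $f=U+iV$ with real $U$ and $V$. We call $I,E,\Sigma,F$ *even* and $G,P,H,T$ *odd*. They have the forms

$$
O_{\rm even}=U^T\Gamma U+V^T\Gamma V,\qquad O_{\rm odd}=2\,U^TJV. \tag{4}
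$$

Here $\Gamma$ is a symmetric and $J$ an antisymmetric signed permutation matrix. For an observable in row $j$, the vector $\Gamma e$ or $Je$ is, up to sign, the $j$-th unit vector.

## 3 Partial wave amplitudes

### 3.1 Unitarity and threshold behavior

Let $c=0,+$ label the final states $\pi^0p$ and $\pi^+n$, and define

$$
\|f\|^2=\sum_c\int_{-1}^1\frac{dx}{2}\,|f^c(x)|^2 .
$$

This norm is proportional to the sum of the two total cross sections. The expansion in isospin multipoles is an expansion in a complete set of real functions which are orthogonal in this norm. We use three standard properties.

**(U) Unitarity.** In the elastic region Watson's theorem [20] holds:
$$V=KU.$$
The operator $K$ multiplies each isospin multipole by the tangent of its $\pi N$ phase shift. S-waves dominate at threshold, so that $\|K/q-a\Pi\|\to0$ for $q\to0$, where $\Pi$ projects on $E_{0+}$.

**(T) Threshold behavior.** For $q\to0$, uniformly in $\theta$,
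$$U^c\to\alpha^ce,\qquad V^c/q\to\beta^ce,\qquad \beta=a\alpha,$$
and the four numbers $\alpha^c,\beta^c$ are nonzero.

The last condition is met in nature. The measured values $\alpha^0\simeq-1.2$ and $\alpha^+\simeq28$, in units of $10^{-3}/\mu$ [21], give $\beta^0\simeq3.4$ and $\beta^+\simeq2.2$ in units of $10^{-3}/\mu^2$.

**(A) Analyticity.** Each multipole is the continuous boundary value of a function analytic in a connected domain of the upper half $s$-plane which borders on the whole physical axis.

### 3.2 Fixed-$t$ analyticity and crossing

The properties in this subsection are used only in Sect. 4.3. Let $A_1,\dots,A_4$ be the invariant amplitudes [19,22], and put

$$
\nu=\frac{s-u}{4m},\quad \kappa=\frac{\mu^2-t}{2},\quad h_s=s-m^2=2m\nu+\kappa,\quad h_u=m^2-u=2m\nu-\kappa .
$$

The threshold lies at $\nu_0=\mu+(\mu^2+t)/4m$. The crossed reaction has the amplitudes

$$
\tilde A_i(\nu,t)=\xi_iA_i(-\nu,t),\qquad \xi=(1,1,-1,1). \tag{5}
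$$

The reaction $\gamma p\to\pi^0p$ crosses into itself, and $\gamma p\to\pi^+n$ crosses into $\gamma n\to\pi^-p$.

**(D) Dispersion relations.** For $t$ in an open interval $\mathcal T\subset(-2m\mu,0)$, the functions $h_sh_uA_i$ are analytic in the $\nu$-plane cut along $|\nu|\ge\nu_0$. They are real between the cuts, continuous up to the cuts, and polynomially bounded. At each energy above threshold, $A_i$ and $\tilde A_i$ are analytic in $t$ along a real interval which contains $\mathcal T$ and the physical range.

## 4 Partial wave analysis

### 4.1 Photoproduction multipoles from four observables

Choose one observable $O_j$ from each row of Table 1. There are sixteen choices, among them $\{I,\Sigma,P,T\}$ and $\{I,\Sigma,H,F\}$.

Consider two amplitudes $f=U+iV$ and $f'=U'+iV'$. Let $\bar U,\bar V$ be the means of their real and imaginary parts, and let $D=U'-U$. With $\alpha,\beta$ the threshold values of $f$, define

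$$
\epsilon_0=\max_{c,\theta}|\bar U^c-\alpha^ce|,\qquad
\epsilon_1=\max_{c,\theta}|\bar V^c/q-\beta^ce|,\qquad
\epsilon_2=\|K/q-a\Pi\|,
$$

$$
\epsilon=\max\left\{\frac{\epsilon_0+\|K\|\max|\bar V^c|}{\min_c|\alpha^c|},\;
\frac{\epsilon_1+\|a\|\epsilon_0+\epsilon_2\max|\bar U^c|}{\min_c|\beta^c|}\right\}. \tag{6}
$$

The differences $\Delta O_j$ of the observables are normalized as

$$
d_j^c=\frac{\Delta O_j^c}{2\alpha^c}\ \ \text{(even)},\qquad d_j^c=\frac{\Delta O_j^c}{2q\beta^c}\ \ \text{(odd)}.
$$

**Theorem 1.** *Let $f$ and $f'$ obey (U) and (T) with the same phase shifts.*

*(a) At any elastic energy at which $\epsilon<1/2$,*

$$
\|f'-f\|\le\frac{\sqrt{1+\|K\|^2}}{1-2\epsilon}\,\|d\|. \tag{7}
$$

*(b) Assume also (A), and let $\alpha'^c$ and $\alpha^c$ have the same sign in each reaction. If the four observables of both reactions agree on an energy interval which begins at threshold, then all multipoles of $f$ and $f'$ agree at all energies.*

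*(c) Let the phase shifts decrease exponentially with the orbital momentum. For any three of the eight observables and any sufficiently small $q$, there are two different amplitudes which obey Watson's theorem and give the same three observables in both reactions. They are analytic in $\cos\theta$ and can be chosen arbitrarily close to the S-wave $(1+iK)\alpha e$.*

*Proof.* By (U), $V'-V=KD$. Since the observables are quadratic, eq. (4) gives exactly

$$
\tfrac12\Delta O_{\rm even}=\bar U^T\Gamma D+\bar V^T\Gamma KD,\qquad
\tfrac12\Delta O_{\rm odd}=D^TJ\bar V+\bar U^TJKD .
$$

We now separate the threshold values. For an even observable in row $j$,

$$
\tfrac12\Delta O^c=\pm\alpha^cD_j^c+(\bar U^c-\alpha^ce)^T\Gamma D^c+\bar V^{cT}\Gamma(KD)^c. \tag{8}
$$

For an odd observable,

$$
\begin{aligned}
\frac{\Delta O^c}{2q}={}&\pm\beta^cD_j^c+D^{cT}J\Big(\frac{\bar V^c}{q}-\beta^ce\Big)\\
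&+(\bar U^c-\alpha^ce)^TJ\,(a\Pi D)^c+\bar U^{cT}J\Big[\Big(\frac Kq-a\Pi\Big)D\Big]^c .
\end{aligned}\tag{9}
$$

In the third term we used that $(a\Pi D)^c$ is a multiple of $e$ and that $e^TJe=0$. This cancellation is essential. The term it removes couples different angles and would be of the same order as the leading one.

The matrices $\Gamma$ and $J$ are orthogonal. Hence eqs. (6), (8) and (9) give

$$
d_j=\pm D_j+r_j,\qquad \|r_j\|\le\epsilon\|D\|,\qquad j=0,\dots,3. \tag{10}
$$

Each component of $D$ occurs exactly once, and $\|r\|\le2\epsilon\|D\|$. Therefore $\|d\|\ge(1-2\epsilon)\|D\|$. Together with $f'-f=(1+iK)D$ this proves (a).

For (b), note that both $I$ and $E$ tend to $(\alpha^c)^2$ at threshold. Equal data and equal signs thus imply $\alpha'=\alpha$ and $\beta'=\beta$. By (U) and (T), $\epsilon\to0$ for $q\to0$. Since $d=0$, eq. (7) gives $f'=f$ on an interval above threshold. The difference of any two corresponding multipoles then vanishes on a piece of the boundary of its domain of analyticity. By the reflection principle it vanishes identically.

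Part (c) is proved in Appendix A. ∎

The S-wave produced by rescattering serves as a known reference wave, against which the odd observables measure all other waves linearly. For the target asymmetry and the P-waves this interference was pointed out by Bernstein [23]. The use of a smallness condition to obtain uniqueness follows Newton and Martin [16].

No genericity assumption on the higher multipoles is made, so there are no accidental ambiguities of the kind met in [8,9]. The common sign of $\alpha^0$ and $\alpha^+$ is a convention, while their relative sign is one bit of input.

Because $\alpha^0$ is small, the interval in which $\epsilon<1/2$ is narrow, and isospin breaking matters in it. The proof, however, uses only (U), (T) and (A). With physical masses it applies to $\gamma p\to\pi^0p$ alone, starting below the $\pi^+n$ threshold, provided the $\pi^0p$ scattering length is nonzero.

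### 4.2 Multipoles at inelastic thresholds

The same sixteen sets give the multipoles directly at the $\eta N$, $K\Lambda$, $K\Sigma$ and $\eta'N$ thresholds, which lie in the resonance region. We adapt the cusp method of Baz' [24].

Let $k_1$ be the momentum in the opening channel, with $k_1=i|k_1|$ below its threshold. The channel opens with $J^P=1/2^-$. For one reaction the standard threshold expansion is therefore

$$
f(W,\theta)=f(\theta)+ik_1\gamma\,e+o(k_1), \tag{11}
$$

with a complex constant $\gamma$. Denote by $S_j^>(\theta)$ and $S_j^<(\theta)$ the coefficients of $|k_1|$ in $O_j$ above and below the threshold.

**Theorem 2.** *If $\gamma\neq0$ and $I(\theta=0)\ne0$, one observable from each row determines all multipoles at the threshold energy, up to one angle-independent phase. Explicitly,*

$$
\gamma^*f_j(\theta)=\frac{iS_j^>(\theta)-S_j^<(\theta)}{2\zeta_j}, \tag{12}
$$

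*where $\zeta_j=1$ for $I,E,\Sigma$; $\zeta_j=i$ for $G,P,T$; $\zeta_j=-1$ for $F$; and $\zeta_j=-i$ for $H$.*

*Proof.* By Table 1, the term of $O_j$ linear in $k_1$ is $2\,{\rm Re}[(ik_1)^*Z]$ with $Z=\zeta_j\gamma^*f_j$. It equals $2|k_1|\,{\rm Im}\,Z$ above the threshold and $-2|k_1|\,{\rm Re}\,Z$ below it. This is eq. (12). At $\theta=0$ we have $I=E=|f_0|^2$, which fixes $|\gamma|$. Only $\arg\gamma$ remains free. ∎

### 4.3 Recoil polarization and the overall phase

At a single point, the observables (3) leave the relative phase of $(b_+,c_+)$ and $(b_-,c_-)$ open. This is why recoil polarimetry is needed in [5]. Crossing exchanges the initial and final nucleon, and we show that it supplies the missing phase.

We call an amplitude *minimal* if, for each $t\in\mathcal T$, two conditions hold:

- the four functions $h_sh_uA_i$ have no common zero in the cut plane or on the cuts;
- they do not all decrease exponentially along the imaginary axis.

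The individual functions may have any number of zeros. Regge behavior satisfies the second condition.

**Theorem 3.** *Let $A$ and $A'$ obey (D). Suppose that $I,\Sigma,T,P,F,G$ agree at all angles, for a reaction and its crossed partner, on an energy interval in which $\mathcal T$ is physical and $I(\theta=0)\ne0$.*

*(a) Then $A'_i=gA_i$ with one common function $g$. In particular all fifteen asymmetries, including those with recoil polarization, agree at all energies and angles.*

*(b) Let both amplitudes be minimal. Suppose that the cross sections of both reactions agree up to an energy $W_c$ above that interval, and that $|\ln(I'/I)|\le\Lambda$ at higher energies. Then, for almost all $t\in\mathcal T$ and for $W<W_c$, we have $A'=\pm e^{i\varphi}A$ with*

$$
|\varphi|\le\frac{\Lambda}{2\pi}\ln\frac{p_c+p}{p_c-p},\qquad p=\sqrt{\nu^2-\nu_0^2}, \tag{13}
$$

*where $p_c$ is the value of $p$ at $W_c$. At fixed $t$ the constant cannot be improved. If the cross sections agree at all energies, $A'=\pm A$ everywhere.*

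*Proof.* By eq. (3), the six observables fix $|b_\pm|$, $|c_\pm|$ and ${\rm Im}\,w_\pm$. Hence $({\rm Re}\,w'_\pm)^2=({\rm Re}\,w_\pm)^2$. Both real parts are analytic in $\theta$, and both equal $I>0$ at $\theta=0$. So $w'_\pm=w_\pm$, and therefore

$$
c'_\pm b_\pm=c_\pm b'_\pm . \tag{14}
$$

In Appendix B we show that $b_\pm=N_\pm B_\pm$ and $c_\pm=N_\pm C_\pm$, with nonzero kinematic factors $N_\pm$ and

$$
\begin{aligned}
B_\pm&=h_sh_uX_1+(4m^2\nu\pm\eta)\,Y_1,\\
C_\pm&=h_sh_uX_2+(2m\kappa\pm\eta)\,Y_2,
\end{aligned}\tag{15}
$$

$$
\begin{aligned}
X_1&=A_1-2mA_4, & Y_1&=2m\nu A_4+\kappa A_3,\\
X_2&=A_1+tA_2, & Y_2&=2m\nu A_3+\kappa(A_4+2mA_2).
\end{aligned}
$$

The function $\eta$ is even in $\nu$ and analytic in the cut plane. Under crossing, eq. (5), $Y_1$ changes sign while $X_1$, $X_2$ and $Y_2$ do not. Thus

$$
\tilde B_\pm(\nu)=B_\mp(-\nu),\qquad \tilde C_\pm(\nu)=C_\pm(-\nu). \tag{16}
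$$

Fix $t\in\mathcal T$. Equation (14) holds on an interval of the right-hand cut. For the crossed reaction it holds on an interval of the left-hand cut. By the reflection principle and eq. (16), both

$$
C'_\pm B_\pm=C_\pm B'_\pm\qquad\text{and}\qquad C'_\pm B_\mp=C_\pm B'_\mp \tag{17}
$$

hold throughout the cut plane.

The amplitudes $b_+$ and $c_+$ are nonzero at $\theta=0$. At a given energy they therefore vanish at only finitely many angles. So, apart from finitely many $t$, neither $B_+$ nor $C_+$ vanishes identically in $\nu$. Put $g=B'_+/B_+$. Equation (17) then gives in turn $C'_+=gC_+$, $C'_-=gC_-$ and $B'_-=gB_-$.

The map from the $A_i$ to $(B_\pm,C_\pm)$ is invertible for $0<\theta<\pi$. Hence $A'=gA$. The relations $A'_iA_j=A_iA'_j$ extend to all physical $t$ by analyticity. This proves (a).

Part (b) is proved in Appendix C. ∎

As an example, let the cross section above $W_c$ be uncertain by $\Lambda=0.2$. At $p=p_c/2$, eq. (13) then limits the phase ambiguity to $2^\circ$.

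### 4.4 Properties of resonances

Under the assumptions of Theorem 1(b), each isospin multipole is a unique analytic function, and so is its continuation to any unphysical sheet. The four observables therefore determine which poles are present, their positions, spins, parities and isospins, and their residues. The same holds, up to a common sign of the residues, for each reaction treated in Theorem 3(b) when the cross sections are known at all energies.

The photocouplings at the pole follow from these residues and the $\pi N$ residues [25]. Their ratio needs no $\pi N$ residue. For $P_{13}(1720)$, for instance,

$$
\frac{A_{3/2}}{A_{1/2}}=\sqrt3\;\frac{{\rm Res}\,(M_{1+}-E_{1+})}{{\rm Res}\,(M_{1+}+3E_{1+})}.
$$

Thus neither the conflicting signs for $P_{13}(1720)$ nor the two solutions for $F_{35}(1905)$ in [1] can reflect an exact ambiguity of the observables. They must come from the finite precision and coverage of the data, or from parameterizations which satisfy (U) and (A) only approximately. There is no conflict with the counterexample of [12], which imposes unitarity at one energy and makes no use of threshold behavior or analyticity.

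The quantitative content of the theorems is more limited than the uniqueness statements. Equation (7) controls errors only near threshold. Equation (12) needs data precise enough to resolve a cusp. Equation (13) assumes exact polarization data. Analytic continuation amplifies errors, and we have no error bound for the pole parameters themselves. The necessity of four observables is proved for a single energy and within Table 1.

## 5 Summary

We have studied the determination of pion photoproduction multipoles when all partial waves are kept. Given Watson's theorem and the threshold signs, any of sixteen sets of four observables fixes the multipoles with their phases, and hence the resonance poles and residues. Earlier results needed either eight observables, leaving an angle-dependent phase, or a truncated series. Near threshold the solution is stable, and no three of the beam and target observables suffice at a given energy.

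In the inelastic region, the same sets give all multipoles in closed form at S-wave thresholds. Six observables and crossing symmetry determine all recoil asymmetries, and for minimal amplitudes the remaining phase obeys a sharp bound. Applying these constraints to the existing data remains to be done.

## Appendix A: Ambiguities for three observables

Take $\bar U=\alpha e$. The mean amplitude is then a pure S-wave, $z^ce$, with $z^c=\alpha^c+iq\tilde\beta^c$ and $\tilde\beta\to\beta$ for $q\to0$. Put

$$
f=(1+iK)(\bar U-D/2),\qquad f'=(1+iK)(\bar U+D/2),\qquad \delta=(1+iK)D .
$$

For an observable in row $j$,

$$
\Delta O^c_{\rm even}=\pm2\,{\rm Re}(z^{c*}\delta_j^c),\qquad
\Delta O^c_{\rm odd}=\pm2\,{\rm Im}(z^{c*}\delta_j^c). \tag{18}
$$

These expressions are linear in $D$. It is enough to find one nonzero analytic solution of the three equations $\Delta O=0$, since it can be scaled down at will.

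*Three different rows.* Add an observable from the remaining row. For small $q$ we have $2\epsilon<1$, so by eq. (10) the map $D\mapsto d$ is invertible. Let $\chi=(1,\sin^2\theta,\sin\theta,\sin\theta)$. Choose $D$ such that $d$ vanishes in the three given rows and equals $\chi_j$ in the remaining row $j$.

Equation (18) expresses each $D^c_j$ through $d^c_j$ and $(KD)^c_j$ with constant coefficients. The multipoles of $KD$ decrease exponentially, so each $(KD)_j$ is $\chi_j$ times a function analytic on $[-1,1]$. The same is then true of $D_j$. Inverting eq. (1) gives analytic $\mathcal F_i$.

*At most two rows.* Let $D$ contain only P-waves. There are six real parameters, three for each reaction, and

$$
\begin{aligned}
\delta_0&=x\,(3E_{1+}+M_{1+}-M_{1-}), & \delta_1&=0,\\
\delta_2&=\tfrac12\sin\theta\,(3E_{1+}+M_{1+}+2M_{1-}), & \delta_3&=-\tfrac32\sin\theta\,(E_{1+}-M_{1+}).
\end{aligned}
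$$

Row 1 imposes no condition. Rows 0 and 2 each impose one real condition per reaction, because $\Delta I=\Delta E$ and $\Delta P=-\Delta H$. Row 3 is satisfied if ${\rm Re}\,E_{1+}={\rm Re}\,M_{1+}$ in both reactions. Indeed, $K$ acts in the same way on these two multipoles, so that $\delta_3=0$.

Two rows thus impose at most four linear conditions on six parameters, and a nonzero solution exists.

## Appendix B: Transversity and invariant amplitudes

Let $E_i$ and $E_f$ be the nucleon energies in the c.m.s. Put $\lambda=q/(E_f+m)$ and

$$
N=\frac{W-m}{8\pi W}\sqrt{(E_i+m)(E_f+m)}.
$$

The standard relations [19,22] can be written as

$$
\begin{aligned}
\mathcal F_1&=N\Big[X_1+\frac{Y_1}{W-m}\Big], & \mathcal F_3&=Nq\,[(W-m)A_2+A_3-A_4],\\
\mathcal F_2&=N\lambda\Big[-X_1+\frac{Y_1}{W+m}\Big], & \mathcal F_4&=Nq\lambda\,[-(W+m)A_2+A_3-A_4].
\end{aligned}
$$

Define $y=h_sq\sin\theta$ and $z_\pm=\lambda e^{\mp i\theta}$. Two-body kinematics gives

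$$
y^2=-t\,h_sh_u-4m^2\kappa^2,\qquad E_f+q\cos\theta=Wh_u/h_s .
$$

Hence

$$
\omega_\pm\equiv W\,\frac{1-z_\pm}{1+z_\pm}=W\,\frac{m\pm iq\sin\theta}{E_f+q\cos\theta}=\frac{mh_s\pm iy}{h_u}.
$$

Inserting the $\mathcal F_i$ into eq. (2), we find

$$
\begin{aligned}
b_\pm&=N(1+z_\pm)\Big[X_1+\frac{\omega_\pm+m}{h_s}\,Y_1\Big],\\
c_\pm-b_\pm&=\pm\frac{iy}{h_s}\,N(1+z_\pm)\,\big[A_3-A_4+(\omega_\pm-m)A_2\big].
\end{aligned}
$$

Set $N_\pm=N(1+z_\pm)/(h_sh_u)$, which is nonzero because $\lambda<1$. The first line is then the formula for $B_\pm$ in eq. (15), with $\eta=iy$. The second line gives

$$
C_\pm=B_\pm\pm iy\,\big[h_u(A_3-A_4)+(2m\kappa\pm iy)A_2\big].
$$

The part odd in $y$ is $\pm iyY_2$. The even part is

$$
h_sh_uX_1+4m^2\nu Y_1-y^2A_2=h_sh_uX_2+2m\kappa Y_2 .
$$

This completes eq. (15).

Finally, for $t<0$ we can write $y^2=4m^2|t|(\nu^2-\nu_+^2)$. At threshold, $y^2=h_s^2[q^2-(q\cos\theta)^2]\le0$, since $q=0$ and $q\cos\theta$ is a real linear function of $t$. So $\nu_+\ge\nu_0$. The function

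$$
\eta=-2m\sqrt{|t|}\,\sqrt{\nu_+^2-\nu^2}
$$

is therefore even and analytic in the cut plane. It equals $iy$ on the physical side of the right-hand cut.

## Appendix C: The overall phase

We use the following facts about bounded analytic functions on a disc [26].

- Each such function is the product of an inner and an outer function.
- The logarithm of the outer factor is the Poisson (Schwarz) integral of the logarithm of the boundary modulus.
- If the function is continuous on the closed disc, the singular measure of its inner factor is supported on its boundary zeros.

Map the cut plane onto the disc. Divide the functions $h_sh_uA_i$ by a sufficiently high power of the outer function $\nu_0+\sqrt{\nu_0^2-\nu^2}$, so that they become continuous on the closed disc.

For a minimal amplitude these four functions have no nonconstant common inner factor. Such a factor could have neither zeros nor singular mass at finite $\nu$. Mass at infinity would make all four decrease exponentially along the imaginary axis.

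Now write $g$ as an outer function times a quotient of two coprime inner functions. Since $A'=gA$, the denominator divides all components of $A$ and the numerator divides all components of $A'$. Both are therefore constant, and $g$ is outer. It is also real between the cuts. With $p'=\sqrt{\nu'^2-\nu_0^2}$, the Poisson formula reads

$$
\ln(\pm g(\nu))=\frac{\sqrt{\nu_0^2-\nu^2}}{\pi}\int_{|\nu'|>\nu_0}\frac{{\rm sgn}(\nu')\,\ln|g(\nu')|}{p'\,(\nu'-\nu)}\,d\nu'. \tag{19}
$$

This is the classical relation between modulus and phase.

On the cuts $I'=|g|^2I$. This includes the unphysical pieces $\nu_0<|\nu|<\nu_+$. At fixed energy, $I$ is a Hermitian form in the $A_i$ with coefficients polynomial in $t$, so the equality $I'=I$ extends to these pieces by (D). For almost every energy, $I$ has only isolated zeros in $t$. By Fubini's theorem, for almost every $t\in\mathcal T$ we have $|g|=1$ almost everywhere on both cuts up to $\nu_c=\nu(W_c,t)$. Beyond $\nu_c$ we have $|\ln|g||\le\Lambda/2$.

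On the right-hand cut $\sqrt{\nu_0^2-\nu^2}=-ip$. For $\nu<\nu_c$, eq. (19) is then purely imaginary, and

$$
|\varphi|\le\frac{\Lambda p}{2\pi}\int_{\nu_c}^\infty\Big(\frac1{\nu'-\nu}+\frac1{\nu'+\nu}\Big)\frac{d\nu'}{p'}
=\frac{\Lambda p}{\pi}\int_{p_c}^\infty\frac{dp'}{p'^2-p^2}.
$$

The last integral gives eq. (13).

To approach equality, choose $\ln|g|$ smooth, even, compactly supported and close to $\Lambda/2$ on $|\nu'|>\nu_c$. At the given $t$, the amplitude $gA$ is again minimal and has the same asymmetries and crossing properties as $A$.

If the cross sections agree at all energies, eq. (19) gives $g=\pm1$ for almost all $t\in\mathcal T$. One of the two signs occurs on a set of positive measure. Analyticity in $t$ extends it to all angles and energies.
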